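\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\V{{\mathbb V}}
\def\B{{\mathcal B}}
\def\NE{\overline{\rm NE}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the length of sequences of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of flips in the minimal model program of a log canonical pair cannot be bounded in terms of the pair. In every dimension $n\geq 3$ we construct a smooth projective variety $X$ and a reduced simple normal crossing divisor $D$ such that $K_X+D$ is big and $(X,D)$ has minimal model programs with arbitrarily many flips. For $n=3$ the divisor $D$ is smooth. For $n\geq 4$ our sequences consist of flips only, and they are $SL(n-2)$-equivariant. The examples come from a complete description of the minimal model program of a resolved cone over a rational elliptic surface in terms of Sarkisov links.
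\end{abstract}

\maketitle

\section*{Introduction}

Let $X^-$ be a normal $\Q$-factorial projective variety over $\C$ with an effective divisor $D^-$. A flip of the pair $(X^-,D^-)$ is a diagram
$$
\xymatrix{ X^- \ar@{-->}[rr] \ar[dr]_{\varphi^-}& & X^+ \ar[dl]^{\varphi^+}\\
& Y & }
$$
of normal projective varieties, where $\varphi^\pm$ are small birational morphisms of relative Picard number one. One requires that $-(K_{X^-}+D^-)$ and $K_{X^+}+D^+$ be ample over $Y$, where $D^+$ is the birational transform of $D^-$. A minimal model program (MMP) of a pair is a sequence of flips and of extremal divisorial contractions which are negative for the log canonical divisor.

Group actions are a good source of explicit flips. Toric flips are given by two triangulations of a cone \cite{R83}. Batyrev and Haddad \cite{BH08} described the flips over affine quasihomogeneous $SL(2)$-threefolds as GIT-quotients of a hypersurface. These results concern one flip at a time. The central problem of the theory is how many flips can follow one another. For a $\Q$-factorial projective unirational variety with a reductive group action of complexity at most one, this number is bounded, because the Cox ring is finitely generated \cite{Kn93} and there are only finitely many birational contractions \cite{HK00}.

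The termination conjecture asserts that every MMP of a log canonical pair is finite. It holds in dimension three \cite{Ka92,Sh96}. Many termination theorems give more, namely {\em effective termination}, which is the finiteness of
\[ \Lambda(X,D):=\sup\,\{\mbox{number of flips in an MMP of $(X,D)$}\}. \]
For terminal threefolds, Shokurov's difficulty \cite{Sh85} is a nonnegative integer which drops at each flip. For smooth threefolds, $\Lambda$ is bounded in terms of the Picard number \cite{CZ14}. Han, Qi and Zhuang \cite{HQZ25} bounded the Cartier indices along all MMPs of a klt pair for which $K_X+D$ or $D$ is big. Han, Liu and Zhuang \cite{HLZ25} proved effective termination for klt pairs of general type up to dimension five. Hashizume \cite{Ha26} proved it in all dimensions, for klt pairs with $K_X+D$ or $D$ big. For log canonical pairs whose boundary contains an ample divisor, see \cite{LC26}.

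The aim of this paper is to show that effective termination is false for log canonical pairs, even when both bigness conditions hold.

\begin{theoremA}
For every $n\geq 3$ there are a smooth projective rational variety $X$ of dimension $n$ and a reduced simple normal crossing divisor $D$ on $X$ such that $D$ and $K_X+D$ are big and
\[ \Lambda(X,D)=\infty. \]
If $n=3$, then $D$ is smooth, so that $(X,D)$ is plt. If $n\geq 4$, then $(X,D)$ is the first term of arbitrarily long sequences consisting of flips only.
\end{theoremA}

In particular, in dimension $n\geq 4$ no invariant of log canonical pairs with values in $\Z_{\geq 0}$ can drop at every flip. For our threefold we determine all MMPs. This shows what happens when the coefficient of the boundary passes through $1$.

\begin{theoremB}
The threefold pair $(X,D)$ of Theorem A has the following properties.

{\rm (i)} There is a constant $c>0$ such that for all $t<1$ close to $1$
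\[ \frac{c}{\sqrt{1-t}}\ \leq\ \Lambda(X,tD)\ \leq\ 9+\frac{54}{1-t}. \]

{\rm (ii)} Every MMP of $(X,D)$ is finite. The number of flips and the Cartier indices of the canonical divisors which occur are unbounded, already among the MMPs with scaling of an ample divisor.

{\rm (iii)} There is a reduced divisor $\Delta$ such that $D+\Delta$ has simple normal crossings and $(X,tD+\Delta)$ has an infinite MMP for every $t>1$.
\end{theoremB}

Thus the bounds of \cite{HQZ25,HLZ25,Ha26} do not extend from klt pairs to plt pairs. Our threefold has a $\C^*$-action of complexity two. By the remark above, this is the smallest complexity possible for a rational example. The pairs in (iii) are not log canonical, and we do not decide the termination conjecture itself. Nor do we decide whether $\Lambda$ can be infinite for a klt pair.
\medskip

In Section 1 we collect some facts on the Mori fibre spaces dominated by a general rational elliptic surface $S$ and on the Sarkisov links between them.

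In Section 2 we consider a resolution $X\to Z$ of a cone over $(S,L)$, where $L$ is very ample. To each Mori fibre space $M$ dominated by $S$ we attach a small modification $X_M\to Z$. If the exceptional divisor has coefficient $1$, then {\em every} $X_M$ is reached from $X$ in at most ten steps.

In Section 3 we show that the flips of $X_M$ are exactly the Sarkisov links which simplify the linear system $|L|$. So the MMP of $X_M$ is the Noether--Castelnuovo untwisting algorithm, and it is long if $L$ has large degree with respect to $M$.

In Section 4 we deduce Theorem B. In Section 5 we pass to homogeneous bundles over projective spaces and finish the proof of Theorem A.
\medskip

Several ingredients are borrowed. The untwisting algorithm is classical, see \cite{Co95}. The idea of reading Sarkisov links from the boundary of the effective cone is due to Hacon and McKernan \cite{HM13}. Cones over surfaces with infinitely many negative curves are a known source of pathologies of plt pairs, see Gongyo \cite{Go12}. The bundles in Section 5 are modelled on the description of $SL(2)$-flips in \cite[Section 3]{BH08}.

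We use the following standard facts on a projective $\Q$-factorial dlt pair $(Y,D_Y)$, see \cite{KM98}. Every $(K_Y+D_Y)$-negative extremal ray can be contracted, and it is spanned by a curve $C$ with $(K_Y+D_Y)\cdot C\geq -2\dim Y$. The steps of an MMP preserve $\Q$-factoriality and the dlt property. A flip is unique, commutes with \'etale base change, and is the same for all divisors which are negative on the ray. Flips of klt threefolds exist \cite{Sh92}.

\section{Mori models of a rational elliptic surface}

Let $S$ be the blow up of $\P^2$ in the nine base points of a general pencil of cubics. All fibres of the elliptic fibration $S\to\P^1$ are reduced and irreducible. Their class is $\delta:=-K_S$. We write $N^1(S)={\rm Pic}(S)\otimes\R\cong\R^{10}$, and we fix a very ample divisor $L$ on $S$. The following fact is classical.

\begin{lemma}\label{curves}
Every irreducible curve on $S$ with negative self-intersection is a $(-1)$-curve. There are infinitely many such curves.
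\end{lemma}

\begin{proof}
Such a curve $C$ is not a fibre, so $K_S\cdot C<0$. The first claim now follows from adjunction.

Let $x\in{\rm Pic}(S)$ satisfy $x^2=-1$ and $\delta\cdot x=1$. By Riemann--Roch, $x$ is effective. So it is the sum of a section and $j\geq 0$ fibres. Sections are $(-1)$-curves, hence $x^2=-1+2j$ and $j=0$. If $C$ is a section and $w\in{\rm Pic}(S)$ is orthogonal to $\delta$, then $w^2$ is even and
\[ x=C+w-\Big(C\cdot w+\frac{w^2}{2}\Big)\delta \]
satisfies both equations. This gives infinitely many classes $x$.
\end{proof}

Let $\sigma:S\to T$ be a birational morphism to a smooth projective surface. There is no curve on $S$ with self-intersection $\leq-2$. Therefore $\sigma$ is the blow up of distinct points $p_1,\ldots,p_k$, with disjoint exceptional curves $C_1,\ldots,C_k$. For the same reason, every negative curve on $T$ is a $(-1)$-curve and contains none of the $p_i$. We put $L_T:=\sigma_*L$. This divisor is ample.

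\begin{definition}
A {\bf Mori model} $M$ of $S$ consists of a morphism $\sigma:S\to T$ as above and a morphism $T\to B$ of one of two kinds. Either $T=\P^2$ and $B$ is a point, or $T\to B=\P^1$ is a $\P^1$-bundle. In the first case $M$ is called {\bf plane}, $\ell$ denotes the pullback of a line to $S$, and
\[ e_M:=\ell/3,\qquad \B(M):=\{C_1,\ldots,C_9\}. \]
In the second case $M$ is called {\bf ruled}, $f$ denotes the pullback of a fibre, and
\[ e_M:=f/2,\qquad \B(M):=\{f,C_1,\ldots,C_8\}. \]
The {\bf degree} of $M$ is $\mu(M):=L\cdot e_M\in\frac16\Z_{>0}$.
\end{definition}

The class $e_M$ is nef and $\delta\cdot e_M=1$. The set $\B(M)$ is a basis of the hyperplane $e_M^\perp\subset N^1(S)$, and it determines $M$. Since $\mu(M)>0$, it maps to a basis of
\[ V:=N^1(S)/\R L. \]
The class $\ell-C_i$, respectively $f-C_i$, is effective. Hence
\begin{equation}\label{mult}
L\cdot C_i\leq 3\mu(M).
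\end{equation}
If $M$ is ruled, then $T$ is $\F_0$ or $\F_1$, and each fibre contains at most one of the points $p_i$.

Every $G\in\B(M)$ determines a {\bf Sarkisov link} from $M$ to another Mori model $M^G$. The set $\B(M^G)$ is obtained from $\B(M)$ by replacing $G$ with a class $G'$, as follows.

\begin{itemize}
\item[(I)] $M$ is plane and $G=C_i$. Blow up $p_i\in\P^2$ and take the ruling of the resulting surface. Here $G'=\ell-C_i$.
\item[(II)] $M$ is ruled and $G=C_i$. Make the elementary transformation at $p_i$. Here $G'=f-C_i$.
\item[(III)] $T=\F_1$ and $G=f$. Contract the negative section. Here $G'$ is its preimage in $S$.
\item[(IV)] $T=\F_0$ and $G=f$. Take the other ruling. Here $G'$ is its fibre class.
\end{itemize}

In all cases $(M^G)^{G'}=M$. So every Mori model is linked to nine others.

\begin{lemma}\label{opposite}
There is a number $b>0$ such that $G'\equiv -bG$ modulo the linear span of $L$ and $\B(M)\setminus\{G\}$.
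\end{lemma}

\begin{proof}
In case (II) we have $G+G'=f$. In the other cases $\B(M)\setminus\{G\}$ consists of eight disjoint $(-1)$-curves. Contracting them gives $\F_0$ or $\F_1$, and the cone of curves of this surface is spanned by the images of $G$ and $G'$. The image of $L$ is ample, so it is a combination of these two classes with positive coefficients.
\end{proof}

By the Hodge index theorem, $\|x\|:=\sqrt{-x^2}$ is a seminorm on $\delta^\perp$. We put $\lambda:=L/(\delta\cdot L)$ and $d(M):=\|e_M-\lambda\|$. Then
\begin{equation}\label{dist}
d(M)^2=\frac{2\mu(M)}{\delta\cdot L}-\lambda^2-e_M^2,\qquad e_M^2\in\Big\{0,\frac19\Big\}.
\end{equation}

\begin{lemma}\label{metric}
{\rm (a)} For every link one has $|d(M)-d(M^G)|<1$.

{\rm (b)} For every number $a$, all but finitely many Mori models satisfy $\mu(M)>a$ and $L\cdot C_i>a$ for all $i$.

{\rm (c)} The functions $\mu$ and $d$ are unbounded on the set of plane models.
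\end{lemma}

\begin{proof}
(a) The number $\|e_M-e_{M^G}\|^2$ equals $2/9$ in cases (I) and (III), $0$ in case (II), and $1/2$ in case (IV).

(b) Only finitely many effective classes have $L$-degree at most $3a$. By (\ref{mult}), there are therefore only finitely many sets $\B(M)$ with $\mu(M)\leq a$. It remains to show that a given $(-1)$-curve $C$ lies in $\B(M)$ for only finitely many $M$. For such $M$ we have $\|e_M-C\|^2=1-e_M^2\leq1$. So $d(M)\leq\|C-\lambda\|+1$, and $\mu(M)$ is bounded by (\ref{dist}).

(c) Every $(-1)$-curve is contracted in some Mori model. By Lemma \ref{curves}, there are infinitely many Mori models. Hence $\mu$ and $d$ are unbounded, by (b) and (\ref{dist}). Every ruled model is joined to a plane one by at most two links, so (a) finishes the proof.
\end{proof}

\section{Modifications of a cone}

Fix an integer $r\geq1$. For $\sigma:S\to T$ as above, let $\V_T$ be the total space of the vector bundle ${\mathcal O}_T(-L_T)^{\oplus r}$, and let $T_0\subset\V_T$ be its zero section. We define
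\[ \pi:X\to S \]
to be the $\P^r$-bundle which completes $\V_S$. It is a smooth rational variety of dimension $n=r+2$. Let $H=X\setminus\V_S$ be the divisor at infinity, and let $D_1,\ldots,D_r$ be the closures of the coordinate subbundles of corank one. Then $S_0=D_1\cap\cdots\cap D_r$ and
\begin{equation}\label{classes}
H\sim D_j+\pi^*L,\qquad K_X+D_1+\cdots+D_r+H\sim\pi^*K_S.
\end{equation}
The system $|H|$ is base point free. Its Stein factorization is a birational morphism $X\to Z$ which contracts $S_0$ to a point $o$ and is an isomorphism elsewhere. The variety $Z$ is a projective cone over $S\times\P^{r-1}$, and $H$ is the pullback of an ample Cartier divisor on $Z$. We choose a general member $A\in|14H|$ and put
\[ D:=D_1+\cdots+D_r+A. \]
This is a big reduced divisor with simple normal crossings, and $A\cap S_0=\emptyset$. The divisor $K_S+4L$ is nef by Mori's cone theorem. Hence
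\[ K_X+D\sim\pi^*(K_S+4L)+4D_1+9H \]
is big. The pairs $(X,D)$ are those of Theorem A.

By (\ref{classes}), $\pi^*$ identifies $N^1(S)$ with $N^1(X/Z)$ in such a way that
\begin{equation}\label{relative}
[D_j]=-L,\qquad [A]=0,\qquad [K_X+D]=K_S.
\end{equation}
If $P$ is a divisor on $S$ and $Y$ is a birational model of $X$, then $P_Y$ denotes the birational transform of $\pi^*P$. For transforms of $D$, $D_j$ and $A$ we keep the same letters. Since $\NE(Y/Z)$ is a face of $\NE(Y)$ for $Y$ projective over $Z$, a step of an MMP over $Z$ is also a step of an absolute MMP.

\begin{proposition}\label{XT}
Let $\sigma:S\to T$ contract $C_1,\ldots,C_k$. Then there is a sequence of $k$ flips of $(X,D)$ over $Z$ whose flipping curves are the curves $C_1,\ldots,C_k$ in the zero section. The resulting variety $X_T$ has the following properties.

{\rm (a)} It contains $\V_T$ as an open subset.

{\rm (b)} Its fibre over $o$ is $T_0\cup\Gamma_1\cup\cdots\cup\Gamma_k$, where $\Gamma_i$ is the closure of the fibre of $\V_T$ over $p_i$.

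{\rm (c)} For every divisor $P$ on $S$, the restriction of $P_{X_T}$ to $T_0$ has class $\sigma_*P$. The curves in $\Gamma_i$ span one ray $R_i$, on which $P_{X_T}$ has the sign of $-P\cdot C_i$.

{\rm (d)} $\NE(X_T/Z)=\NE(T)\oplus R_1\oplus\cdots\oplus R_k$.
\end{proposition}

\begin{proof}
Statement (d) follows from (b) and (c), because $N^1(S)$ is the direct sum of $\sigma^*N^1(T)$ and the lines $\R C_i$. We prove the rest by induction on $k$. The case $k=0$ is clear.

Suppose that $X_T$ has been constructed. Let $T\to T'$ contract a $(-1)$-curve $C$ to a point $p$. The curve $C$ contains none of the $p_i$, so we also regard it as a curve on $S$. Put $m:=L\cdot C$. By (d), the curve $C\subset T_0$ spans an extremal ray of $\NE(X_T/Z)$ and is the only irreducible curve on this ray. By (c) and (\ref{relative}), we have $(K_{X_T}+D)\cdot C=-1$. So there is a flipping contraction with exceptional locus $C$.

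We compute the flip locally. Choose an affine neighbourhood $U\subset T'$ of $p$, a trivialization of $L_{T'}$ on $U$, and an \'etale map $U\to\C^2$ for which $p$ is the only preimage of $0$. The divisor $L_T$ is the pullback of $L_{T'}$ minus $mC$. Hence the part of $\V_T$ over $U$ is the base change to $U$ of the following toric variety over $\C^2$. Take a basis $v_1,v_2,w_1,\ldots,w_r$ of $\Z^{r+2}$ and define $v_0$ by
\begin{equation}\label{circuit}
v_1+v_2=v_0+m(w_1+\cdots+w_r).
\end{equation}
The fan $\Sigma^-$ has the two maximal cones $\langle v_i,v_0,w_1,\ldots,w_r\rangle$, $i=1,2$. The vector $w_j$ corresponds to $D_j$, the vector $v_0$ corresponds to the divisor over $C$, and the common face of the two cones corresponds to $C\subset T_0$.

Merging the two cones gives the contraction of $C$. The flip is given by the other triangulation $\Sigma^+$ determined by (\ref{circuit}). Its maximal cones are spanned by $v_1$, $v_2$ and all but one of the vectors $v_0,w_1,\ldots,w_r$. The cone which omits $v_0$ gives the chart $U\times\C^r$, which is the part of $\V_{T'}$ over $U$. The flipped locus $\Gamma$ corresponds to $\langle v_1,v_2\rangle$, so it is the closure of $\{p\}\times\C^r$. This proves (a) and (b) for the flip $X_{T'}$.

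On $\V_{T'}$ the divisor $P_{X_{T'}}$ is the pullback of the image of $P$ in $T'$, since the two agree in codimension one. Its sign on the flipped curves is opposite to that of $P_{X_T}\cdot C=P\cdot C$. The earlier loci $\Gamma_i$ are disjoint from $C$, so nothing changes near them. This proves (c).
\end{proof}

{\em From now until the end of Section 4 we take $r=1$.} We write $E:=D_1=S_0$. Thus $X$ is a threefold and $D=E+A$ is smooth. The transform of $E$ in $X_T$ is $T_0$.

Let $M=(S\to T\to B)$ be a Mori model. By Proposition \ref{XT}(d), the curves in $T_0$ contracted by $T\to B$ span an extremal ray of $\NE(X_T/Z)$, and no other curve lies on it. This ray is $(K_{X_T}+D)$-negative, because $K_S\cdot e_M=-1$. We denote its contraction by
\[ g_M:X_T\to X_M. \]
It contracts the divisor $T_0$. Hence $X_M$ is a $\Q$-factorial klt threefold, and $X_M\to Z$ is a small projective morphism.

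\begin{proposition}\label{XM}
The map $P\mapsto P_{X_M}$ identifies $V$ with $N^1(X_M/Z)$. The class of $K_{X_M}$ is the image of $K_S$. The nef cone of $X_M$ over $Z$ is the simplicial cone spanned by $\B(M)$.
\end{proposition}

\begin{proof}
The map $N^1(S)\to N^1(X_M/Z)$ is surjective, its target has dimension $9$, and it kills $[E]=-L$. Together with (\ref{relative}), this gives the first two claims.

The nef classes on $X_M$ are the images of the nef classes $P_{X_T}$ with $P\cdot e_M=0$. By Proposition \ref{XT}, the class $P_{X_T}$ is nef over $Z$ if and only if $\sigma_*P$ is nef and $P\cdot C_i\leq0$ for all $i$. The equation $P\cdot e_M=0$ then means that $\sigma_*P=0$ if $M$ is plane, and that $\sigma^*\sigma_*P\in\R_{\geq0}f$ if $M$ is ruled. Since
\[ P=\sigma^*\sigma_*P-\sum_i(P\cdot C_i)\,C_i, \]
these classes $P$ are exactly the nonnegative combinations of $\B(M)$.
\end{proof}

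\begin{remark}\label{index}
Let $M$ be plane and put $N:=3\mu(M)$. Then $\V_T$ is the total space of ${\mathcal O}_{\P^2}(-N)$, so $g_M(T_0)$ is a quotient singularity of type $\frac1N(1,1,1)$. The Cartier index of $K_{X_M}$ at this point is $N/\gcd(N,3)\geq\mu(M)$.
\end{remark}

\section{Flips and Sarkisov links}

Let $M$ be a Mori model. The class $K_S+L/\mu(M)$ is orthogonal to $e_M$. So there are unique numbers $c_G$ with
\begin{equation}\label{adjoint}
K_S+\frac{1}{\mu(M)}L=\sum_{G\in\B(M)}c_G\,G.
\end{equation}
By Proposition \ref{XM}, the cone $\NE(X_M/Z)$ has nine extremal rays $R_G$, spanned by the basis dual to $\B(M)$. The sign of $K_{X_M}$ on $R_G$ is the sign of $c_G$.

\begin{theorem}\label{link}
If $c_G<0$, then $R_G$ is a flipping ray and its flip is $X_{M^G}$. For a link of type {\rm (I)}, {\rm (III)} or {\rm (IV)} one has
\[ c_G<0\iff\mu(M^G)<\mu(M). \]
For a link of type {\rm (II)} one has $\mu(M^G)=\mu(M)$ and
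\[ c_G<0\iff L\cdot G'<L\cdot G. \]
\end{theorem}

\begin{proof}
Assume that $c_G<0$. The contraction $X_M\to Y$ of $R_G$ is small, because $X_M\to Z$ is small. Let $X^+$ be its flip, and let $P$ be the sum of the eight elements of $\B(M)\setminus\{G\}$. The divisor $P_{X_M}$ is nef over $Z$ and vanishes exactly on $R_G$. So it descends to a $\Q$-Cartier divisor on $Y$ which is ample over $Z$. Since $K_{X^+}$ is ample over $Y$, the divisor $(P+\varepsilon K_S)_{X^+}$ is ample over $Z$ for all small rational $\varepsilon>0$.

Now express $K_S$ in the basis $\B(M^G)$ of $V$. By (\ref{adjoint}) and Lemma \ref{opposite}, the coefficient of $G'$ is $-c_G/b>0$. So for small $\varepsilon>0$ all coordinates of $P+\varepsilon K_S$ in this basis are positive. By Proposition \ref{XM}, this class is also ample on $X_{M^G}$ over $Z$. Thus $X^+$ and $X_{M^G}$ are small modifications of $Z$ on which the transforms of the same $\Q$-divisor are relatively ample. Both are the relative ${\rm Proj}$ of its section algebra, so they coincide.

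In cases (I), (III) and (IV) we have $G\cdot e_{M^G}>0$, and the other elements of $\B(M)$ are orthogonal to $e_{M^G}$. Intersecting (\ref{adjoint}) with $e_{M^G}$ gives
\[ -1+\frac{\mu(M^G)}{\mu(M)}=c_G\,(G\cdot e_{M^G}). \]
This proves the first equivalence. In case (II) we have $e_{M^G}=e_M$. Intersecting (\ref{adjoint}) with $G$ gives $c_G=1-(L\cdot G)/\mu(M)$. The second equivalence follows, since $L\cdot G+L\cdot G'=2\mu(M)$.
\end{proof}

We call $M$ {\bf minimal} if $K_{X_M}$ is nef over $Z$. Let $\mu_0$ be the least degree of a Mori model. Let $d_0$ be the maximum of $d$ on the finite set of models of degree $\mu_0$.

\begin{corollary}\label{bounds}
{\rm (a)} Every sequence of flips over $Z$ which starts at $X_M$ has length at most $54\mu(M)$.

{\rm (b)} Every minimal Mori model has degree $\mu_0$.

{\rm (c)} Every maximal sequence of flips over $Z$ which starts at $X_M$ has length at least $d(M)-d_0$.
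\end{corollary}

\begin{proof}
(a) The degree does not increase along the sequence, so it takes at most $6\mu(M)$ values. Flips which preserve the degree have type (II), and they preserve the conic bundle $S\to\P^1$. This conic bundle has eight singular fibres, and the model contracts one component of each. A flip of type (II) replaces a contracted component by the other component of the same fibre, which has smaller $L$-degree. So at most eight such flips occur in a row. The total length is therefore at most $9\cdot6\mu(M)$.

(b) If $M$ is minimal, then the right hand side of (\ref{adjoint}) is effective. Intersecting it with the nef class $e_{M'}$ gives $\mu(M')\geq\mu(M)$ for every Mori model $M'$.

(c) A maximal sequence ends at a minimal Mori model. Now apply (b) and Lemma \ref{metric}(a).
\end{proof}

\begin{remark}
The flips of type (IV) are locally the toric $SL(2)$-flips of \cite[Section 3]{BH08}. Indeed, let $L_T={\mathcal O}(ap,aq)$ on $T=\P^1\times\P^1$, where $p<q$ are coprime. The affine cone over $(T,L_T)$ is the variety $E_{h,m}$ with $h=p/q$ and $m=a(q-p)$. The two contractions of $T_0\subset\V_T$ to a curve are the varieties $E^-_{h,m}$ and $E^+_{h,m}$.
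\end{remark}

\section{The length of the minimal model program}

We keep $r=1$. By (\ref{relative}), the class of $K_X+tD$ over $Z$ is $K_S+(1-t)L$.

\begin{proposition}\label{all}
Let $\frac12\leq t\leq1$.

{\rm (a)} Every MMP of $(X,tD)$ begins with at most nine flips leading to a variety $X_T$. If it continues, its next step is a contraction $g_M$ with $(1-t)\mu(M)<1$. All later steps are flips described in Theorem \ref{link}.

{\rm (b)} If $3(1-t)\mu(M)<1$, then $X\dashrightarrow X_T\to X_M$ is a sequence of steps of an MMP of $(X,tD)$. For $t=1$ this holds for every $M$.
\end{proposition}

\begin{proof}
We first show by induction that all steps are defined over $Z$. Let $Y\to Z$ be a variety reached by the MMP, and let $R$ be a $(K_Y+tD)$-negative extremal ray. Since $A$ is nef on $Y$, the ray is $(K_Y+tE)$-negative, where we put $E=0$ once $E$ has been contracted. So $R$ is spanned by a curve $C$ with $(K_Y+tE)\cdot C\geq-6$. If $C$ were not contracted over $Z$, we would have $tA\cdot C\geq14t\geq7$, which is impossible.

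Now let $Y=X_T$, and use Proposition \ref{XT}(d). The rays $R_i$ are spanned by flipped curves, so they are positive for $K_Y+tD$. An extremal ray of $\NE(T)$ which is negative for $K_T+(1-t)L_T$ is $K_T$-negative. Hence it is spanned by a $(-1)$-curve or defines a Mori model $M$. In the first case the next step is a flip as in Proposition \ref{XT}. In the second case it is $g_M$.

It remains to note that
\begin{align*}
(K_S+(1-t)L)\cdot C_i&=-1+(1-t)\,L\cdot C_i,\\
(K_S+(1-t)L)\cdot e_M&=-1+(1-t)\,\mu(M).
\end{align*}
The second equation completes the proof of (a). Both equations together with (\ref{mult}) give (b).
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) The upper bound follows from Proposition \ref{all}(a) and Corollary \ref{bounds}(a).

For the lower bound put $\rho:=\big(3(1-t)\,\delta\cdot L\big)^{-1/2}$. For $t$ close to $1$ we have $\rho\geq d_0$. By Lemma \ref{metric}(c), there is a Mori model with $d>\rho$. Follow a maximal sequence of flips from it, and let $M$ be the first model with $d(M)\leq\rho$. By Lemma \ref{metric}(a), we have $d(M)>\rho-1$. By (\ref{dist}),
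\[ 3(1-t)\mu(M)\leq\frac12+\frac32(1-t)(\delta\cdot L)(\lambda^2+1)<1 \]
for $t$ close to $1$. So an MMP of $(X,tD)$ reaches $X_M$. Corollary \ref{bounds}(c) now gives $\Lambda(X,tD)\geq\rho-1-d_0$.
\medskip

(ii) Every MMP of $(X,D)$ is finite, by Proposition \ref{all}(a) and Corollary \ref{bounds}(a). Let $M$ be a plane model. By Lemma \ref{metric}(c), Corollary \ref{bounds}(c) and Remark \ref{index}, it is enough to find an MMP with scaling which passes through $X_M$.

For a small rational number $0<\varepsilon<1$, the divisor $P:=3\ell-\varepsilon\sum C_i$ is ample on $S$. Then $\pi^*P+H$ is ample on $X$, and we scale with this divisor. All negative extremal rays lie over $Z$, so the nef thresholds can be computed over $Z$. There the relevant classes are
\[ K_S+sP=3(s-1)\ell+(1-s\varepsilon)\sum_{i=1}^9C_i. \]
By Proposition \ref{XT}, the nef threshold equals $1/\varepsilon$ as long as some $C_i$ has not been flipped, and the remaining $C_i$ are trivial for $K_S+P/\varepsilon$. After the nine flips the threshold equals $1$, and the next step is $g_M$.
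\medskip

(iii) Let $F_1,F_2$ be two general fibres of the elliptic fibration, and put $\Delta:=\pi^*(F_1+F_2)$. By Bertini's theorem, $D+\Delta$ has simple normal crossings. The class of $K_X+tD+\Delta$ over $Z$ is
\[ -K_S-(t-1)L. \]
On every $X_M$ this is the class of $-K_{X_M}$. Hence the inverse of a flip from Theorem \ref{link} is a flip for the boundary $tD+\Delta$.

Let ${\mathcal M}_j$ be the set of Mori models from which a minimal one can be reached by $j$ flips and by no fewer. The set ${\mathcal M}_0$ is finite by Corollary \ref{bounds}(b). Every element of ${\mathcal M}_{j+1}$ has a flip to an element of ${\mathcal M}_j$. Since each model has nine links, all the sets ${\mathcal M}_j$ are finite. Their union is the infinite set of all Mori models, so none of them is empty. By K\"onig's lemma, there are models $M_j\in{\mathcal M}_j$ such that $X_{M_{j+1}}\dashrightarrow X_{M_j}$ is a flip from Theorem \ref{link} for every $j\geq0$.

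Fix $t>1$. The models $M_j$ are distinct. By Lemma \ref{metric}(b), for large $j$ the model $M_j$ satisfies
\[ 1-(t-1)\,L\cdot C_i<0\quad\mbox{for all $i$},\qquad 1-(t-1)\,\mu(M_j)<0. \]
These inequalities say that all steps of $X\dashrightarrow X_T\to X_{M_j}$ are negative for $K_X+tD+\Delta$. Therefore
\[ X\dashrightarrow X_T\to X_{M_j}\dashrightarrow X_{M_{j+1}}\dashrightarrow X_{M_{j+2}}\dashrightarrow\cdots \]
is an infinite MMP of $(X,tD+\Delta)$.
\end{proof}

This also proves Theorem A for $n=3$.

\begin{remark}
The divisor $K_{X_T}+(1-a)E$ has class $K_S+aL$, so it is $g_M$-trivial for $a=1/\mu(M)$. Thus $E$ has log discrepancy $1/\mu(M)$ with respect to $X_M$. Along our sequences this number climbs through the set $\{6/k\;:\;k\geq1\}$. This set satisfies the ascending chain condition, in agreement with Shokurov's approach to termination \cite{Sh04}, but it contains increasing chains of every finite length. For $t<1$ the climb must start above $1-t$. For $t=1$ it can start arbitrarily close to $0$.
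\end{remark}

\section{$SL(r)$-equivariant flips}

Now let $r\geq2$. We write $W$ and $W_T$ for the varieties of Section 2 of dimension $r+2$. The letters $X$, $X_T$ and $X_M$ keep their meaning for $r=1$. The group $SL(r)$ acts on $W$ through its action on $\C^r$, and $\C^*$ acts on $X$ by scaling the fibres of $\pi$. Both groups are connected, so all our contractions and flips are equivariant.

For a normal projective variety $Y$ with a $\C^*$-action we put
\[ \widetilde Y:=\big((\C^r\setminus\{0\})\times Y\big)/\C^*,\qquad s\cdot(z,y)=(s^{-1}z,sy). \]
This is a projective variety. It is a Zariski locally trivial $SL(r)$-homogeneous bundle over $\P^{r-1}$ with fibre $Y$, and it is $\Q$-factorial if $Y$ is. The map $(z,y)\mapsto y\otimes z$ identifies $\widetilde X$ with the blow up of $W$ along the zero section. The transform of $D_j$ is the preimage of the $j$-th coordinate hyperplane of $\P^{r-1}$.

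\begin{lemma}\label{blowup}
The variety $\widetilde X_T$ is the blow up of $W_T$ along $T_0$. The exceptional divisor is $T\times\P^{r-1}$.
\end{lemma}

\begin{proof}
Away from the flipped loci this is the identification just made. Near $\Gamma_i$ we use the fan $\Sigma^+$ from the proof of Proposition \ref{XT}. The blow up of $T_0$ is its star subdivision at $w:=w_1+\cdots+w_r$. The maximal cones of this subdivision are obtained by adding all but one of the $w_j$ to $\langle v_1,v_2,w\rangle$ or to $\langle v_1,v_2,v_0\rangle$. Since $v_1+v_2=v_0+mw$, these two cones form the fan $\Sigma^+$ for $r=1$. The vector $w$ is the one-parameter subgroup which scales the fibres. Hence the subdivision is the fan of the associated bundle over $\P^{r-1}$.
\end{proof}

\begin{proposition}\label{higher}
Let $M=(S\to T\to B)$ be a Mori model.

{\rm (a)} The birational map $W_T\dashrightarrow\widetilde X_M$ is a flip of $(W_T,D)$.

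{\rm (b)} If $X_M\dashrightarrow X_{M'}$ is a flip from Theorem \ref{link}, then $\widetilde X_M\dashrightarrow\widetilde X_{M'}$ is a flip of $(\widetilde X_M,D)$.
\end{proposition}

\begin{proof}
(a) By Proposition \ref{XT}, the curves in $T_0$ contracted by $T\to B$ span an extremal ray, and no other curve lies on it. By (\ref{relative}), both $K_{W_T}+D$ and $D_1$ are negative on this ray. Its contraction $W_T\to Y$ is small, since $T_0$ has codimension $r\geq2$.

By Lemma \ref{blowup}, we have a morphism $\widetilde X_T\to W_T\to Y$. It is constant on the fibres of $\widetilde X_T\to\widetilde X_M$. So we obtain a commutative diagram
$$
\xymatrix{ & \widetilde X_T \ar[dl] \ar[dr] & \\
W_T \ar[dr] & & \widetilde X_M \ar[dl] \\
& Y & }
$$
The exceptional locus of $\widetilde X_M\to Y$ is the image of $T\times\P^{r-1}$. It has dimension $\dim B+r-1\leq r$, so this morphism is small. Its positive dimensional fibres map bijectively onto $\P^{r-1}$. On $\widetilde X_M$ the divisor $D_1$ is the pullback of a hyperplane of $\P^{r-1}$, so it is ample over $Y$. Thus $\widetilde X_M$ is the flip of $W_T\to Y$ for $D_1$, and hence also for $K_{W_T}+D$.

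(b) Let $X_M\to Y\leftarrow X_{M'}$ be the given flip. The induced morphisms $\widetilde X_M\to\widetilde Y\leftarrow\widetilde X_{M'}$ are small. The curves they contract lie in fibres over $\P^{r-1}$, and $SL(r)$ permutes these fibres transitively. So both morphisms have relative Picard number one. The divisors $D_j$ are pulled back from $\P^{r-1}$, and $A$ is disjoint from the contracted curves. Hence on these curves $K+D$ has the same degree as the canonical divisor of the fibre. This gives the required signs.
\end{proof}

\begin{proof}[Proof of Theorem A for $n\geq4$]
Take $r=n-2$ and the pair $(W,D)$. We saw in Section 2 that $D$ and $K_W+D$ are big. Let $M$ be any Mori model, and let $X_M\dashrightarrow X_{M_1}\dashrightarrow\cdots\dashrightarrow X_{M_k}$ be a maximal sequence of flips over the three-dimensional cone. By Propositions \ref{XT} and \ref{higher},
\[ W\dashrightarrow W_T\dashrightarrow\widetilde X_M\dashrightarrow\widetilde X_{M_1}\dashrightarrow\cdots\dashrightarrow\widetilde X_{M_k} \]
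is a composition of flips of the pair $(W,D)$. By Corollary \ref{bounds}(c), we have $k\geq d(M)-d_0$. This is unbounded by Lemma \ref{metric}(c).
\end{proof}

\end{document}
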